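\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{On the nucleation length of a rate-and-state fault}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quasi-static slip on a finite elastic fault with rate-and-state friction and the aging law. For every choice of velocity-weakening parameters, we find the sharp size above which slip on a fault with locked edges can undergo sustained acceleration to infinite speed. It is the pinned nucleation length predicted by Viesca and Garagash. We prove that it is asymptotic to the Rubin--Ampuero length when friction is nearly velocity-neutral. We also show that some linearly unstable faults admit no finite time blow-up of any kind.
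\end{abstract}

{\small\tableofcontents}

\section{Introduction}
Since the experiments of Dieterich \cite{D79} and Ruina \cite{Ru83}, rate-and-state friction has been the standard description of sliding on faults. When inertia is neglected, the onset of an earthquake appears in this description as a finite time blow-up of the slip rate. A basic question is how large a fault must be for this to happen.

We consider a fault $B=B_L=\{|x|<L\}\subset\R^d$, $d\in\{1,2\}$, and the system
\begin{equation}\label{RS}\tag{RS}
\left\{
\begin{aligned}
a\,\partial_tV&=V\left(r+V-\theta^{-1}-\Lambda V\right)&&\text{in }B,\\
\partial_t\theta&=1-V\theta&&\text{in }B,\\
V&=v&&\text{in }\R^d\setminus B,
\end{aligned}
\right.
\end{equation}
where $\Lambda=(-\Delta)^{1/2}$, $V>0$ is the slip rate and $\theta>0$ is the state. The first equation is the time derivative of the balance between the friction $a\log V+\log\theta$ and the elastic stress. The second is the aging law. The constant $r\in\R$ is the loading rate, and the surroundings are either locked ($v=0$) or creep at a constant rate $v>0$. The parameter $a\in(0,1)$ is the ratio usually written $a/b$, and we set
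$$
\ep=1-a.
$$
The unit of length is $L_b/2$, where $L_b=\mu D_c/(b\sigma)$ in the customary notation of \cite{RA}. The case $d=1$ describes antiplane or, after a change of modulus, in-plane slip. The case $d=2$ describes a circular fault in a solid with zero Poisson ratio.

The linear theory goes back to Ruina \cite{Ru83} and Rice \& Ruina \cite{RR83}. For $r=0$ and $v>0$, steady sliding is linearly unstable exactly when
$$
L>L_c:=\lambda_1(B_1)/\ep,
$$
where $\lambda_1$ is the first Dirichlet eigenvalue of $\Lambda$ (see \cite{VG}). For a single block pulled by a spring, Ranjith \& Rice \cite{RaR} showed that the linear threshold is also the threshold for unbounded speeds. Simulations of elastic faults behave differently. They show a range of sizes in which sliding is unstable but stays slow, and this has been proposed as a mechanism for slow slip events (Liu \& Rice \cite{LR}, Rubin \cite{Rub}).

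The nonlinear stage was studied by Dieterich \cite{D92} and by Rubin \& Ampuero \cite{RA}. From simulations and a fracture energy balance, the latter proposed that for small $\ep$ the nucleation size is
\begin{equation}\label{Linf}
L_\infty=\frac{2\kappa_d^2}{\pi\ep^2},\qquad \kappa_1=1,\quad\kappa_2=\frac\pi2.
\end{equation}
In physical units this is $L_b/(\pi\ep^2)$ for $d=1$. For $d=2$ it is the radius $\pi L_b/(4\ep^2)$ used by Chen \& Lapusta \cite{CL}.

The closest works to ours are those of Viesca \cite{V1,V2} and Viesca \& Garagash \cite{VG}. Viesca derived the equation for self-similar blow-up profiles for all $a$ and identified its crack-like limit. He also found numerically that the profiles lose stability through a cascade of Hopf bifurcations as $a$ grows. In \cite{VG} the least size $L_p$ for which a profile exists is computed and put forward as the size of the smallest fault that supports self-sustained acceleration. These conclusions rest on a separable ansatz and on numerics. The rigorous work that we know of on continuum models concerns existence of solutions in the presence of viscosity and inertia (see for instance \cite{P}). Here we prove that $L_p$ is the threshold for sustained acceleration in \eqref{RS} itself.

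\subsection{Functional spaces}
Let $H$ be the space of functions in $H^{1/2}(\R^d)$ that vanish outside $B$, with $\|u\|_H=\|\Lambda^{1/2}u\|_{L^2}$. The function
$$
\zeta_L(x)=\kappa_d^{-1}(L^2-|x|^2)_+^{1/2}
$$
belongs to $H$ and satisfies $\Lambda\zeta_L=1$ in $B_L$ \cite{Ge}. Other standard facts about $\Lambda$ are listed in Appendix \ref{app}.

A \emph{solution} of \eqref{RS} on $[0,T)$ satisfies the equations pointwise and has the following regularity. The function $V$ is continuous on $\R^d\times[0,T)$, positive in $B$, and belongs to $C([0,T);C^{1,\alpha}_{\rm loc}(B))$ for some $\alpha>0$. The function $\Lambda V$ is bounded on $B\times[0,T']$ for each $T'<T$. The state $\theta$ is continuous and positive on $\overline B\times[0,T)$. We write $(V_0,\theta_0)$ for the initial data.

A solution \emph{blows up} if $T<\infty$ and $V$ is unbounded. The blow-up is \emph{sustained} if for every $\eta>0$ there is $t_\eta<T$ such that
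\begin{equation}\label{sust}
\|V(t')\|_{L^\infty}\geq\|V(t)\|_{L^\infty}^{1-\eta}\qquad\text{for }t_\eta\leq t\leq t'<T.
\end{equation}
This holds if the peak slip rate is eventually nondecreasing. It also allows the peak rate to oscillate, by unbounded factors, provided that it does not keep falling by a fixed power of itself.

\subsection{Scaling and profiles}
For $r=v=0$, the system is invariant under $(V,\theta)\mapsto(\lambda V(x,\lambda t),\lambda^{-1}\theta(x,\lambda t))$. The corresponding separable functions are
\begin{equation}\label{sep}
V=\frac{W(x)}{T-t},\qquad \frac1\theta=\frac{(W(x)-1)_+}{T-t},
\end{equation}
where $W$ solves Viesca's equation
\begin{equation}\label{P}\tag{P}
\Lambda W=f(W)\quad\text{in }B_L,\qquad f(W)=\min\{W,1\}-a.
\end{equation}
A \emph{profile} is a solution $W\in H$ of \eqref{P} that is positive in $B_L$. Following \cite{VG}, we define
$$
L_p=\inf\{L:\ \text{there is a profile on }B_L\}.
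$$
Note that \eqref{sep} is not a solution in the above sense, since its state is infinite near the edge of the fault.

\section{Main results \& Discussion}
\subsection{Results for the evolution problem (\ref{RS})}
We first identify the rate of a sustained blow-up.

\begin{prop}\label{prop:rate}
Every solution that blows up satisfies $\|V(t)\|_{L^\infty}\geq c/(T-t)$ near $T$. The blow-up is sustained if and only if $\|V(t)\|_{L^\infty}=(T-t)^{-1+o(1)}$ as $t\to T$.
\end{prop}

In particular, any blow-up for which $(T-t)V$ stays bounded is sustained, whether $(T-t)V$ converges, oscillates or behaves chaotically. The next two theorems give the sharp threshold.

\begin{theorem}\label{thm:no}
Let $0<a<1$, $r\in\R$, $v\geq0$ and $L<L_p$. Then no solution of \eqref{RS} has a sustained blow-up.
\end{theorem}

No smallness, symmetry or self-similarity is assumed.

\begin{theorem}\label{thm:yes}
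Let $0<a<1$, $r\in\R$, $v=0$ and $L>L_p$. Then there are a profile $W$, a time $T<\infty$ and a solution of \eqref{RS} on $[0,T)$ such that $\partial_tV>0$ in $B$ and, uniformly in $B$,
$$
V(x,t)=\frac{W(x)}{T-t}\left(1+O\left(|\log(T-t)|^{-9/8}\right)\right).
$$
\end{theorem}

No spectral hypothesis is made, so parameters at which the profile is unstable, or undergoes a Hopf bifurcation, are included.

Our next result concerns arbitrary blow-up. It shows that, unlike a spring and block, an elastic fault can be linearly unstable and yet never reach infinite speed in finite time.

\begin{theorem}\label{thm:slow}
For each $0<a<1$ there is $\eta=\eta(a,d)>0$ such that, if $L\leq(1+\eta)L_c$, $r\in\R$ and $v\geq0$, then no solution of \eqref{RS} blows up.
\end{theorem}

\subsection{Results for the profile equation (\ref{P})}
For $g\in L^\infty(B)$, let $Pg$ be the minimizer of $\frac12\|u\|_H^2-\int gu$ among nonnegative $u\in H$. Define
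\begin{equation}\label{iter}
W^{-1}=1,\qquad W^{n+1}=Pf(W^n),
\end{equation}
so that $W^0=\ep\zeta_L$ and $\Lambda W^{n+1}\geq f(W^n)$ in $B$. Theorems \ref{thm:no} and \ref{thm:yes} both rely on the following dichotomy.

\begin{prop}\label{prop:W}
The functions $W^n$, $n\geq0$, are continuous and radially nonincreasing, and they decrease uniformly to a limit $W$. If $L<L_p$, then $W=0$. If $L>L_p$, then $W$ is a profile and, with $\chi=1_{\{W\leq1\}}$,
\begin{enumerate}
\item[(a)] $c\,\zeta_L\leq W\leq\ep\zeta_L$ for some $c>0$;
\item[(b)] the only $u\in H$ with $\Lambda u=\chi u$ in $B$ is $u=0$;
\item[(c)] $|\{x\in B:|W(x)-1|<\kappa\}|\leq C\kappa$ for all $\kappa>0$.
\end{enumerate}
\end{prop}

Finally, we obtain the law \eqref{Linf} with its constant.

\begin{theorem}\label{thm:RA}
For all $0<a<1$ we have $L_c\leq L_p\leq(1+1/d)L_\infty$. Moreover, with an absolute constant $C$,
$$
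1-C\ep^{2/3}\leq\frac{L_p}{L_\infty}\leq1+C\ep^{1/2}.
$$
\end{theorem}

\subsection{Discussion}
For a fault with locked edges, these results settle the minimal size for sustained acceleration, apart from the single value $L=L_p$. They have three limitations. For $(1+\eta)L_c<L<L_p$ we do not exclude an intermittent blow-up, in which the peak slip rate collapses by a power infinitely many times. For creeping surroundings we prove only the nonexistence statements. Finally, the solutions of Theorem \ref{thm:yes} start from large, specially chosen data, and we do not claim that they are stable.

The main difficulty in Theorem \ref{thm:yes} comes from the set $\{W=1\}$. Near it, a finite state approaches \eqref{sep} only algebraically in $s=-\log(T-t)$. This slowly decaying error drives a linear system that may have purely imaginary eigenvalues, with unknown Jordan structure. We therefore take $s$ in a complex sector, as in the classical theory of irregular singular points \cite{Wa}. In a sector the only obstruction is a zero eigenvalue, which Proposition \ref{prop:W}(b) excludes.

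\section{The evolution problem (\ref{RS})}
In this section we use Proposition \ref{prop:W}, which is proved independently in Section \ref{sec:P}. Unless stated otherwise, constants may depend on the parameters, the initial data and $T$.

\subsection{Proof of Proposition \ref{prop:rate}}
\subsubsection*{Step 1: comparison for the slip}
Let $\delta=\int_0^tV$ be the slip and let $D=\int_0^t\theta^{-1}$. Integration of \eqref{RS} gives
\begin{gather}
a\log V+\log\theta+\Lambda\delta=a\log V_0+\log\theta_0+rt\leq C_0,\label{fric}\\
\theta e^{\delta}=\theta_0e^{D}=\theta_0+\int_0^te^{\delta}.\label{state}
\end{gather}
Since also $\theta\leq\theta_0+T$, we have
\begin{equation}\label{thetadelta}
-\log\theta\leq\delta+C,\qquad 0\leq D\leq\delta+C.
\end{equation}

\begin{lemma}\label{lem:comp}
Let $\bar\delta$ be bounded and continuous on $\R^d\times[t_0,t_1]$, and smooth with $\partial_t\bar\delta>0$ near $\overline B\times[t_0,t_1]$. Assume that $\delta<\bar\delta$ at time $t_0$ and outside $B$, and that
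$$
a\log\partial_t\bar\delta+\log\theta+\Lambda\bar\delta>C_0\quad\text{in }B\times[t_0,t_1].
$$
Then $\delta<\bar\delta$ on $[t_0,t_1]$.
\end{lemma}
\begin{proof}
A first contact would occur at a point of $B$. There $V\geq\partial_t\bar\delta$ and, by \eqref{kernel}, $\Lambda\delta\geq\Lambda\bar\delta$. This contradicts \eqref{fric}.
\end{proof}

\subsubsection*{Step 2: a priori estimates}
Set $N(t)=\max\{e+v,\|V(t)\|_{L^\infty}\}$ and $M(t)=\log\max_{[0,t]}N\geq1$. We claim that every solution satisfies
\begin{align}
a\log N(t)+\int_0^tN&\leq C\left(1+\|\delta(t)\|_{L^1(B)}\right),\label{N}\\
\|\delta(t)\|_{L^\infty}&\leq CM(t).\label{dM}
\end{align}

For \eqref{N} we follow the maximum of $V$ and bound $\Lambda V$ from below there, in the manner of \cite{CC,CV}. The function $N$ is locally Lipschitz. At almost every time, either $N=e+v$ and $N'=0$, or $N=V(x,t)$ and $N'=\partial_tV(x,t)$ at a maximum point $x\in B$. In the second case the integrand in \eqref{kernel} is nonnegative. Keep only $|x-y|>\rho$, with $\rho$ chosen so that the kernel has mass $2$ on that region. This gives
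$$
\Lambda V(x)\geq2N-2v-C\|V\|_{L^1(B)}.
$$
In both cases $a(\log N)'+N\leq C+C\|V\|_{L^1(B)}$, and \eqref{N} follows. Using only $\Lambda V(x)\geq0$, we also get $N'\leq CN^2$. Hence $N\geq c/(T-t)$ if the solution blows up.

For \eqref{dM}, the aging law gives $\theta\geq\min\{\min\theta_0,e^{-M(t)}\}$ on $[0,t]$. Thus Lemma \ref{lem:comp} applies on $[0,t]$ to $\bar\delta(x,t')=1+vT+t'+CM(t)\zeta_{L+1}(x)$ when $C$ is large.

\subsubsection*{Step 3: the rate}
Suppose that $N=(T-t)^{-1+o(1)}$. Then $N(t')\geq c/(T-t)\geq N(t)^{1-o(1)}$ for $t'\geq t$, which is \eqref{sust}.

Conversely, assume \eqref{sust} and fix $\eta<1/2$. For $t$ near $T$, the maximum that defines $M(t)$ is attained after $t_\eta$, so $N\geq e^{(1-\eta)M(t)}$ on $[t,T)$. Choose times $t=t_0<t_1<\dots\to T$ with $M(t_k)=2^kM(t)$. By \eqref{N} and \eqref{dM},
$$
(t_{k+1}-t_k)\,e^{(1-\eta)2^kM(t)}\leq\int_0^{t_{k+1}}N\leq C2^{k+1}M(t).
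$$
Summing in $k$, we find $T-t\leq e^{-(1-2\eta)M(t)}$ for $t$ near $T$. Since $\eta$ is arbitrary, the proof is complete.\qed

\subsection{Proof of Theorem \ref{thm:no}}
Suppose that there is a sustained blow-up, and let $s=-\log(T-t)$. Here $o(1)$ denotes a quantity that tends to zero as $t\to T$, uniformly in $B$.

\subsubsection*{Step 1: a lower bound for the state}
By Proposition \ref{prop:rate}, $V\leq C_\eta(T-t)^{-1-\eta}$ for each $\eta>0$. For small $c>0$, the state cannot reach the decreasing function $c(T-t)^{1+\eta}$, because at a first contact we would have $\partial_t\theta\geq1-cC_\eta>0$. Therefore
\begin{equation}\label{heal}
-\log\theta\leq s(1+o(1)).
\end{equation}

\subsubsection*{Step 2: the slip is $o(s)$}
Fix $L'\in(L,L_p)$ and let $W^n$ be the sequence \eqref{iter} on $B_{L'}$. We prove by induction that
\begin{equation}\label{ind}
-\log\theta\leq s\left(\min\{W^n,1\}+o(1)\right).
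\end{equation}
For $n=-1$ this is \eqref{heal}. Assume it for some $n$, fix $\eta>0$ and set
$$
\phi=W^{n+1}*\rho+3\eta\,\zeta_{L'},
$$
where $\rho$ is a nonnegative mollifier. If its support is small enough, then on $\overline B$ we have $0<c_\eta\leq\phi\leq W^{n+1}+C\eta$ and $\Lambda\phi\geq f(W^n)+2\eta$. For $\bar\delta=K+s\phi$ and $t$ near $T$, we obtain from \eqref{ind}
$$
a\log\partial_t\bar\delta+\log\theta+\Lambda\bar\delta\geq as+a\log c_\eta-s\left(\min\{W^n,1\}+\eta\right)+s\left(f(W^n)+2\eta\right)=\eta s+a\log c_\eta.
$$
This exceeds $C_0$ from some time $t_0$ on. Taking $K$ large, we can apply Lemma \ref{lem:comp}. As $\eta$ is arbitrary,
$$
\delta\leq s\left(W^{n+1}+o(1)\right).
$$
Together with \eqref{thetadelta} and \eqref{heal}, this gives \eqref{ind} for $n+1$. Since $L'<L_p$, we have $W^n\to0$ uniformly. Hence $\delta=o(s)$ and $-\log\theta\leq o(s)$.

\subsubsection*{Step 3: the slip is bounded}
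The function $\bar\delta=K-e^{-s/2}$ is constant in space and satisfies
$$
a\log\partial_t\bar\delta+\log\theta+\Lambda\bar\delta\geq as/2-o(s).
$$
By Lemma \ref{lem:comp}, $\delta$ is bounded. Then \eqref{N} shows that $V$ is bounded, a contradiction.\qed

\subsection{Proof of Theorem \ref{thm:yes}}
Let $W$ be the profile of Proposition \ref{prop:W}, and set
$$
m=W-1,\qquad\gamma=9/8,\qquad X_0=L^8(B,W\,dx).
$$
Functions are complex valued, and a prime on a function denotes $\partial_s$.

\subsubsection*{Step 1: similarity variables}
Define
$$
Y(x,s)=\int_0^se^{m(x)s'}ds',\qquad\omega=Y'/Y,\qquad\cA z=\Lambda(Wz).
$$
Then $\omega'=\omega(m-\omega)$. With $s=-\log(T-t)$, we look for a solution of the form
\begin{equation}\label{ansatz}
V=e^sW(1+z),\qquad\theta=e^{-s}\,\frac{1-\xi}{\omega}.
\end{equation}
Since $\Lambda W=W-m_+-a$, the system \eqref{RS} becomes
\begin{align}
az'&=(1+z)Q,\qquad Q=g_0-(\cA-W)z-\frac{\omega\xi}{1-\xi},\label{z}\\
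\xi'&=-\omega\xi+Wz(1-\xi),\label{xi}
\end{align}
where $g_0=re^{-s}-(\omega-m_+)$.

Given $s_0\geq2$ and $0<\beta<\pi/4$, let
$$
\Sigma=\{u\neq0:|\arg u|<\beta\},\qquad S=s_0+\Sigma,\qquad\ell(s)=\min\{1,|s-s_0|\}.
$$
For a Banach space $X$, let $\cO(X)$ be the Banach space of holomorphic functions $g:S\to X$, normed by the least $K$ such that
$$
\|g(s)\|\leq K|s|^{-\gamma},\qquad\|g(s+h)-g(s)\|\leq K|s|^{-\gamma}\left(|h|/\ell(s)\right)^{1/2}
$$
for all $s\in S$ and $h\in\Sigma$ with $|h|\leq\ell(s)$. All constants below are independent of $s_0$.

We have $\omega-m_+=|m|/(e^{|m|s}-1)$, so $|\omega-m_+|+|\omega'|\leq C|s|^{-1}e^{-c|m||s|}$ on $S$. Proposition \ref{prop:W}(c) gives
\begin{equation}\label{layer}
\left\||s|^{-1}e^{-c|m||s|}\right\|_{X_0}+\left\|m\,e^{-c|m||s|}\right\|_{X_0}\leq C|s|^{-\gamma}.
\end{equation}
Consequently $\|g_0\|_{\cO(X_0)}\leq K_0$ for a constant $K_0$.

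Next, $Y(\re s)\leq|Y(s)|\leq\sqrt2\,Y(\re s)$ on $S$. Thus $|Y(s')/Y(s)|\leq\sqrt2$ for $s'$ on the segment $[s_0,s]$. We also have, uniformly in $x$,
\begin{equation}\label{memory}
\left|\frac{\omega(s)}{Y(s)}\right|\left(Y(s_0)s_0^{-\gamma}+\int_{s_0}^s|Y(s')||s'|^{-\gamma}|ds'|\right)\leq C|s|^{-\gamma}.
\end{equation}
It suffices to check this for real $s$. As $m$ is bounded, the bracket is at most $C\int_0^sY(s')s'^{-\gamma}ds'$. With $p(u)=(e^u-1)/u$, the left side is then at most $Cs^{-\gamma}$ times
$$
\frac{e^u}{p(u)^2}\int_0^1p(ut)\,t^{1-\gamma}dt,\qquad u=ms.
$$
This function is continuous on $\R$ and tends to $0$ at $-\infty$ and to $1$ at $+\infty$, which proves \eqref{memory}.

\subsubsection*{Step 2: the operator $\cA$}
By Proposition \ref{prop:W}(a) and (A1), $\int|u|^2/W\leq C\|u\|_{L^2}\|u\|_H$ for $u\in H$. Hence the form $\|Wz\|_H^2$ is closed on $L^2(W\,dx)$, and it defines $\cA$ as a self-adjoint operator with compact inverse. Replacing $z$ by $|z|$ does not increase the form, and $(\cA+1)1=f(W)+1\geq0$. Therefore $e^{-t(\cA+1)}$ is a symmetric sub-Markovian semigroup. By (A6), it is bounded and analytic on $X_0$.

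Let $X_1$ be the domain of $\cA$ in $X_0$, with the graph norm. Since $W^{-5/3}$ is integrable, H\"older's inequality gives $X_0\subset L^5(B)$. We have $\cA^{-1}g=Gg/W$, where $G$ is the Green operator. So (A2) and (A3) yield the continuous embedding
\begin{equation}\label{X1}
X_1\subset L^\infty(B)\cap C^{1/2}_{\rm loc}(B).
\end{equation}
Interpolation between $L^2(W\,dx)$ and $L^\infty$ shows that $X_1\subset X_0$ is compact.

\subsubsection*{Step 3: the linear problem}
\begin{lemma}\label{lem:lin}
There are $\beta\in(0,\pi/4)$ and $C$ such that, for each $s_0\geq2$, there is a linear map $g\mapsto(z,y_0)$ with
$$
\|z\|_{\cO(X_1)}+s_0^\gamma\|y_0\|_{L^\infty}\leq C\|g\|_{\cO(X_0)}
$$
and
\begin{equation}\label{lin}
az'+(\cA-W)z+m_+y=g,\qquad y'=Wz-m_+y,\qquad y(s_0)=y_0.
\end{equation}
Moreover $y_0\in C(\overline B)\cap C^{1/2}_{\rm loc}(B)$. If $g$ is real for real $s$, so are $z$ and $y$.
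\end{lemma}

\begin{proof}
\emph{The symbol.} Eliminating $y$ by the Laplace transform leads to
$$
\cT(\sigma)=a\sigma+\cA-W+\frac{m_+W}{\sigma+m_+}:X_1\to X_0,\qquad\sigma\notin(-\infty,0].
$$
The last two terms are uniformly bounded multipliers for $|\arg\sigma|\leq3\pi/4$. By Step 2, there is $\beta_0\in(0,\pi/4)$ such that
\begin{equation}\label{large}
\|\cT(\sigma)^{-1}\|_{X_0\to X_1}+|\sigma|\,\|\cT(\sigma)^{-1}\|_{X_0\to X_0}\leq C
\end{equation}
for large $\sigma$ in the sector $|\arg\sigma|\leq\pi/2+\beta_0$. The operator $\cT(0):=\cA-\chi W$ is Fredholm of index zero, so it is invertible by Proposition \ref{prop:W}(b). For small $\sigma$ in the same sector, \eqref{X1} and Proposition \ref{prop:W}(c) give
\begin{equation}\label{small}
\|\cT(\sigma)-\cT(0)\|_{X_1\to X_0}\leq C|\sigma|+C\left\|\frac{|\sigma|}{|\sigma|+|m|}\right\|_{X_0}\leq C|\sigma|^{1/8}.
\end{equation}
By the analytic Fredholm theorem, $\cT^{-1}$ is meromorphic. By \eqref{large} and \eqref{small}, it has finitely many poles in this sector. Let $\sigma_j\neq0$ be those with $\re\sigma_j\geq0$. Fix $\beta\leq\beta_0/2$ so that no pole satisfies $\pi/2<|\arg\sigma|\leq\pi/2+2\beta$.

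\emph{The decaying part.} Let $\Gamma$ consist of the rays $\arg\sigma=\pm(\pi/2+2\beta)$, oriented upwards, and set
$$
R(u)=\frac1{2\pi i}\int_\Gamma e^{\sigma u}\cT(\sigma)^{-1}d\sigma,\qquad\widetilde R(u)=\int_0^uR,\qquad u\in\Sigma.
$$
On $X_0$, the singularity of $R$ at $0$ is at most logarithmic, so $\widetilde R$ is well defined. The inverse Laplace transform of $\cT^{-1}$ is
\begin{equation}\label{full}
R(u)+\sum_j\Res_{\sigma_j}e^{\sigma u}\cT(\sigma)^{-1}.
\end{equation}
In the norm of operators from $X_0$ to $X_1$, we have
\begin{equation}\label{R}
\|R(u)\|+|u|\,\|R'(u)\|\leq C\min\{|u|^{-1},|u|^{-\gamma}\},\qquad\|\widetilde R(u)\|\leq C.
\end{equation}
For the first bound, subtract $\cT(0)^{-1}$ under the integral, which does not change its value, and use \eqref{large}, \eqref{small} and $|e^{\sigma u}|\leq e^{-c|\sigma||u|}$. For the second, it then suffices to take $|u|\leq1$. In that case the primitive of \eqref{full} is $\frac1{2\pi i}\int\sigma^{-1}e^{\sigma u}\cT(\sigma)^{-1}d\sigma$, where the central part of $\Gamma$ is replaced by an arc of radius $C/|u|$ passing to the right of all poles. This is bounded by \eqref{large}, and the residue terms are bounded as well.

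Define $z_1(s)=\int_{s_0}^sR(s-s')g(s')\,ds'$. Then
$$
z_1(s)=\int_{s_0}^sR(s-s')\big(g(s')-g(s)\big)ds'+\widetilde R(s-s_0)g(s).
$$
For $h\in\Sigma$, integration along the broken line from $s_0$ to $s$ to $s+h$ gives
\begin{align*}
z_1(s+h)-z_1(s)={}&\int_{s_0}^s\big[R(s+h-s')-R(s-s')\big]\big(g(s')-g(s)\big)ds'\\
&+\int_s^{s+h}R(s+h-s')\big(g(s')-g(s+h)\big)ds'\\
&+\widetilde R(h)\big(g(s+h)-g(s)\big)+\big[\widetilde R(s+h-s_0)-\widetilde R(s-s_0)\big]g(s).
\end{align*}
This is the usual decomposition for H\"older maximal regularity \cite[Chapter 4]{Lu}. Normalize $\|g\|_{\cO(X_0)}=1$, take $|h|\leq\ell=\ell(s)$ and write $u=s-s'$. On $[s_0,s]$ we have
$$
\|g(s')-g(s)\|\leq C|s'|^{-\gamma}\min\left\{1,(|u|/\ell)^{1/2}\right\},\qquad
\|R(u+h)-R(u)\|\leq\frac{C|h|}{|u|+|h|}\min\{|u|^{-1},|u|^{-\gamma}\}.
$$
Also $\int_{s_0}^s(1+|u|)^{-\gamma}|s'|^{-\gamma}|ds'|\leq C|s|^{-\gamma}$, because $\gamma>1$. With \eqref{R}, these bounds give $\|z_1(s)\|_{X_1}\leq C|s|^{-\gamma}$. They also show that each of the four terms above is at most $C|s|^{-\gamma}(|h|/\ell)^{1/2}$ in $X_1$. Thus $\|z_1\|_{\cO(X_1)}\leq C$.

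\emph{The poles.} Choose $e_j=e^{-i(\beta/2)\operatorname{sgn}\operatorname{Im}\sigma_j}\in\Sigma$. Then $\re(\sigma_je_j)>0$, even if $\sigma_j$ is purely imaginary. For $\sigma$ near $\sigma_j$, set
$$
g_\sigma(s)=-e_j\int_0^\infty e^{-\sigma e_jt}g(s+e_jt)\,dt.
$$
This is holomorphic in $\sigma$, is bounded by $C|s|^{-\gamma}$ in $X_0$, and solves $g_\sigma'=\sigma g_\sigma+g$. Hence
$$
z=z_1+\sum_j\Res_{\sigma_j}\cT(\sigma)^{-1}g_\sigma,\qquad
y_0=\sum_j\Res_{\sigma_j}\frac{W}{\sigma+m_+}\cT(\sigma)^{-1}g_\sigma(s_0)
$$
have the stated bounds and regularity. The construction commutes with complex conjugation.

It remains to check \eqref{lin}, and by analyticity we may take $s$ real. Write
$$
g_\sigma(s)=\int_{s_0}^se^{\sigma(s-s')}g(s')\,ds'+e^{\sigma(s-s_0)}g_\sigma(s_0).
$$
The contribution of the first term to $z$, added to $z_1$, is the convolution of $g$ with \eqref{full}. By the Laplace transform, it solves \eqref{lin} with zero initial data. The second term contributes the pair
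$$
\sum_j\Res_{\sigma_j}e^{\sigma(s-s_0)}\left(1,\frac{W}{\sigma+m_+}\right)\cT(\sigma)^{-1}g_\sigma(s_0).
$$
This pair solves the homogeneous system, since $e^{\sigma(s-s_0)}g_\sigma(s_0)$ has no residue. Its second component equals $y_0$ at $s_0$.
\end{proof}

\subsubsection*{Step 4: the nonlinear problem}
Let $K=K_0+1$ and $\|g\|_{\cO(X_0)}<2K$. Take $z,y,y_0$ from Lemma \ref{lem:lin}, and let $\xi$ solve the linear equation \eqref{xi} with $\xi(s_0)=y_0$. Then \eqref{z} holds if and only if
\begin{equation}\label{fp}
g=g_0+zQ-E,\qquad E=\frac{\omega\xi}{1-\xi}-m_+y.
\end{equation}
We show that $\|zQ-E\|_{\cO(X_0)}=o(1)$, where now $o(1)$ refers to $s_0\to\infty$, uniformly in $g$.

From
$$
\xi(s)=\frac{Y(s_0)}{Y(s)}y_0+\int_{s_0}^s\frac{Y(s')}{Y(s)}Wz(1-\xi)\,ds',
$$
Gronwall's inequality and \eqref{memory} give the pointwise bounds
\begin{equation}\label{xib}
|\xi|\leq Cs_0^{1-\gamma},\qquad|\omega\xi|+|\xi'|+|(\omega\xi)'|\leq C|s|^{-\gamma}.
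\end{equation}
For the derivatives we used \eqref{xi} and $\omega'=\omega(m-\omega)$. So $Q$ is bounded in $\cO(X_0)$, and \eqref{X1} yields $\|zQ\|_{\cO(X_0)}\leq Cs_0^{-\gamma}$.

In Duhamel's formula for $y$, separate the times with $|s'|\geq|s|/2$ from those with $|s'|<|s|/2$, treating the initial term as the time $s'=s_0$. We find
\begin{equation}\label{yb}
|m_+y|\leq C|s|^{-\gamma}+Cs_0^{1-\gamma}\,m_+e^{-cm_+|s|}.
\end{equation}
Now fix $\kappa>0$ and consider three regions.
\begin{itemize}
\item On $\{|m|<\kappa\}$, the $X_0$ norm of $E$ is at most $(C\kappa^{1/8}+o(1))|s|^{-\gamma}$, by \eqref{xib}, \eqref{yb}, \eqref{layer} and Proposition \ref{prop:W}(c).
\item On $\{m\leq-\kappa\}$, we have $m_+=0$ and $|\omega|\leq Ce^{-c\kappa|s|}$. Hence $|E|=o(1)|s|^{-\gamma}$.
\item On $\{m\geq\kappa\}$, the function $\xi-y$ vanishes at $s_0$ and satisfies
$$
(\xi-y)'+m(\xi-y)=-(\omega-m)\xi-Wz\xi=o(1)|s|^{-\gamma}.
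$$
Hence $|\xi-y|=o(1)|s|^{-\gamma}$, and the same holds for $|E|$.
\end{itemize}
Since $\kappa$ is arbitrary, $\|E(s)\|_{X_0}=o(1)|s|^{-\gamma}$. By \eqref{lin}, \eqref{xib} and \eqref{yb}, we also have $\|E'(s)\|_{X_0}\leq C|s|^{-\gamma}$. Interpolation gives $\|E\|_{\cO(X_0)}=o(1)$.

The map $g\mapsto zQ-E$ is holomorphic on the ball of radius $2K$. By Cauchy's estimate, its Lipschitz constant on the closed ball of radius $K$ is $o(1)$. For large $s_0$, the right side of \eqref{fp} is therefore a contraction of that ball. Iteration from $g=0$ shows that the fixed point is real for real $s$.

\subsubsection*{Step 5: return to the original variables}
For real $s\to\infty$ we have $\|z\|_{L^\infty}+\|z'\|_{L^\infty}=O(s^{-\gamma})$, by \eqref{X1} and Cauchy's estimate. Also $|\xi|\leq1/2$. Restrict to $s\geq s_1$, with $s_1>s_0$ large, and put $T=e^{-s_1}$. By \eqref{X1}, \eqref{xi} and the regularity of $y_0$, the function $\xi$ is continuous in $s$ with values in $C(\overline B)\cap C^{1/2}_{\rm loc}$. Then \eqref{z} shows that $\cA z$ is continuous in $s$ with values in $L^\infty\cap C^{1/2}_{\rm loc}$. By (A3), \eqref{ansatz} is a solution of \eqref{RS}. It has the stated asymptotics, and $\partial_tV=e^{2s}W(1+z+z')>0$.\qed

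\subsection{Proof of Theorem \ref{thm:slow}}
\subsubsection*{Step 1: energy estimate}
Let $\avg{\cdot}$ denote the average over $B$. Put $u=\delta-vt\in C^1([0,T);H)$ and $\psi=\log(V\theta)$. By \eqref{fric} and \eqref{state},
$$
(\Lambda-\ep)u+a\psi+\ep D=h:=a\log(V_0\theta_0)+(r+\ep v)t.
$$
The function $h$ is bounded above, and it is bounded if $v>0$. Multiplying by $\partial_tu=V-v$, we obtain
$$
\frac12\frac{d}{dt}\avg{u(\Lambda-\ep)u}+\avg{(a\psi+\ep D)V}=\avg{h(V-v)}+v\avg{a\psi+\ep D}.
$$
We have $\psi V\geq\psi_+V-\partial_tD$ and $\psi\leq V\theta\leq CV$. With \eqref{thetadelta}, this gives
$$
\frac12\avg{u(\Lambda-\ep)u}+\int_0^t\avg{(a\psi_++\ep D)V}\leq C(1+\avg{\delta}).
$$

Let $\varphi>0$ be the first eigenfunction, with $\avg{\varphi^2}=1$, and decompose $u=\mu(t)\varphi+u^\perp$ orthogonally. The hypothesis gives $\lambda_1(B)\geq(1-\eta)\ep$. The ratio $\lambda_2/\lambda_1>1$ does not depend on $L$, so $\lambda_2(B)\geq(1+c)\ep$ for small $\eta$. Hence
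\begin{equation}\label{en}
\avg{(u^\perp)^2}+\int_0^t\avg{(\psi_++D)V}\leq C_1\eta\mu^2+C(1+|\mu|),
\end{equation}
where $C_1$ depends only on $a$ and $d$. Suppose that the solution blows up. Then $\avg\delta\to\infty$ by \eqref{N}. Since $\mu+vt\avg\varphi$ is nondecreasing, \eqref{en} forces $\mu\to\infty$.

\subsubsection*{Step 2: slow slip near the edge lets the centre heal}
Let $\kappa=\max\varphi/20$. For large $n$, choose $t_1<t_2<t_3$ with $\mu(t_k)=kn/\kappa$. Call $x\in B$ \emph{good} if
$$
\left|\delta(x,t_k)-kn\varphi(x)/\kappa\right|\leq\frac n4\quad(k=1,2,3),\qquad\int_0^{t_3}(\psi_++D)V(x,t)\,dt\leq\frac{n^2}4.
$$
By \eqref{en} and Chebyshev's inequality, for large $n$ the other points have relative measure at most $C_2(a,d)\eta$. So if $\eta=\eta(a,d)$ is small, there are good points $x,y$ with $\varphi(x)\geq10\kappa$ and $\kappa\leq\varphi(y)\leq2\kappa$.

During $[t_1,t_2]$ the point $y$ slips by at least $n/2$. At most $n/4$ of this slip occurs while $\psi>n$. At the remaining times, \eqref{thetadelta} gives
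$$
\log V=\psi-\log\theta\leq n+\delta(y,t_2)+C\leq6n.
$$
Therefore $t_2-t_1\geq e^{-6n}$. Using \eqref{state} at $x$, we deduce
$$
D(x,t_2)\geq\delta(x,t_1)+\log(t_2-t_1)-C\geq3n.
$$
During $[t_2,t_3]$ the point $x$ slips by at least $9n$, and $D$ is nondecreasing. So $\int_0^{t_3}DV(x,t)\,dt\geq27n^2$, which is impossible for a good point.\qed

\section{The profile equation (\ref{P})}\label{sec:P}
\subsection{Proof of Proposition \ref{prop:W}}
\subsubsection*{Step 1: the maximal solution}
Since $f$ is nondecreasing and $f\leq\ep$, (A4) shows that $W^0\geq W^1\geq\dots\geq0$ and that these functions are radially nonincreasing. They are bounded in $C^{1/2}(\R^d)$ by (A3) and (A4). So they converge uniformly to a function $W=Pf(W)$.

Call $u\in H$ a \emph{subsolution} if it is continuous and nonnegative and $\Lambda u\leq f(u)$ in $\{u>0\}$. The maximum principle on $\{u>0\}$ gives, by induction, $u\leq W^n$ for all $n\geq0$. Thus $W$ is the largest subsolution.

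If $W\neq0$, then $\{W>0\}$ is a ball $B_\rho$. If $\rho<L$, small translates of $W$ would be subsolutions that do not lie below $W$. Hence $\rho=L$ and $W$ is a profile. It follows that $W=0$ for $L<L_p$. A profile on a smaller ball is a subsolution, so $W\neq0$ for $L>L_p$.

We also note that $f(w)\leq\ep w$ for $w\geq0$. Testing \eqref{P} with $W$, we see that
\begin{equation}\label{lam}
\lambda_1(B_L)\leq\ep\quad\text{whenever there is a profile on }B_L.
\end{equation}

\subsubsection*{Step 2: proof of (a) and (b)}
Let $L>L_p$. Choose $k>1$ with $L/k>L_p$, and let $W_*$ be a profile on $B_{L/k}$. The function $\widetilde W(x)=kW_*(x/k)$ satisfies $\Lambda\widetilde W=f(\widetilde W/k)\leq f(\widetilde W)$ in $B$. Hence $U=W-\widetilde W\geq0$, and
\begin{equation}\label{U}
\Lambda U=f(W)-f(\widetilde W/k)\geq\chi(W-\widetilde W/k)=\chi U+(1-1/k)\chi\widetilde W.
\end{equation}
The right side is nonnegative, and it is positive near $\partial B$. The lower bound in (A2) gives $W\geq U\geq c\,\zeta_L$. Since $W\leq W^0$, (a) follows.

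If $\Lambda u=\chi u$, then $|u|\leq G(\chi|u|)$. Integrating against $\Lambda U\geq0$ over $B$, we get $\int|u|\Lambda U\leq\int\chi|u|U$. By \eqref{U}, $\chi u=0$, and so $u=0$. This is (b).

\subsubsection*{Step 3: proof of (c)}
If $W\leq1$ everywhere, then \eqref{U} gives $\Lambda U\geq U>0$. Testing with the first eigenfunction yields $\lambda_1(B)\geq1$, contrary to \eqref{lam}. So $W(0)>1$. As $W\in C^1(B)$ by (A3), it suffices to prove that $\partial_1W(x_0)<0$ at each point $x_0=r_0e_1$ with $0<r_0<L$.

Let $B'=B_\rho(x_0)$, with $0<h<\rho<\frac12\min\{r_0,L-r_0\}$, and set $Z=W(\cdot-he_1)-W(\cdot+he_1)$. This function is odd in $x_1$, nonnegative for $x_1>0$, and satisfies $\int_{y_1>0}y_1Z=h\int W$. In $B'$ we have $\Lambda Z\geq0$ and $Z\leq Ch$.

Let $\bar y$ be the reflection of $y$ in $\{y_1=0\}$. For $x\in B'$ and $y\in B_{2L}$ with $y_1>0$, we have $|x-y|^{-d-1}-|x-\bar y|^{-d-1}\geq cy_1$. Therefore, for $x\in B'$,
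$$
\Lambda(Z1_{B'})(x)\geq c_d\int_{\R^d\setminus B'}\frac{Z(y)\,dy}{|x-y|^{d+1}}\geq c\int_{y_1>0}y_1Z-C\int_{B'}Z\geq h(c-C\rho^d),
$$
with constants independent of $h$ and $\rho$. Fix $\rho$ small. Comparison with $\zeta_\rho(\cdot-x_0)$ gives $Z(x_0)\geq c'h$. Letting $h\to0$, we conclude that $\partial_1W(x_0)<0$.\qed

\subsection{Proof of Theorem \ref{thm:RA}}
The bound $L_p\geq L_c$ is \eqref{lam}. For the other bounds we use
$$
f(w)=\ep-(1-w)_+,\qquad F(w):=\int_0^wf=\ep w-\tfrac12+\tfrac12(1-w)_+^2,
$$
and the identity, obtained by direct integration,
\begin{equation}\label{tors}
\ep^2\int\zeta_L=\frac{d}{d+1}\,\frac{L}{L_\infty}\,|B_L|.
\end{equation}

\subsubsection*{Step 1: lower bound}
Let $W$ be a profile on $B_L$. By (A5), $2d\int_B F(W)\geq(d-1)\int_B Wf(W)$. Since $d(1-w)_+^2+(d-1)w(1-w)_+\leq d(1-w)_+$ for $w\geq0$, it follows that
\begin{equation}\label{poh}
(d+1)\ep\int_B W\geq d|B|-d\int_B(1-W)_+.
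\end{equation}
Testing \eqref{P} with $\zeta_L$ gives
\begin{equation}\label{test}
\int_B W+\int_B(1-W)_+\zeta_L=\ep\int_B\zeta_L.
\end{equation}
Split $B$ at the radius $(1-h)L$. By \eqref{test}, the average of $(1-W)_+$ is at most $C(h+\ep h^{-1/2})$. Take $h=\ep^{2/3}$. Then \eqref{tors}, \eqref{poh} and \eqref{test} yield $L/L_\infty\geq1-C\ep^{2/3}$.

\subsubsection*{Step 2: upper bounds}
Define
$$
J(u)=\frac12\|u\|_H^2-\int_BF(u),\qquad
\mathcal E(\rho)=\frac12|B_\rho|-\frac{\ep^2}2\int\zeta_\rho=\frac{|B_\rho|}2\left(1-\frac d{d+1}\frac\rho{L_\infty}\right).
$$
The function $\mathcal E$ is the Griffith energy of a crack of radius $\rho$. It is maximal at $\rho=L_\infty$, which is the balance used in \cite{RA}. From $F(w)\geq\ep w-\frac12$ we get $J(W^0)\leq\mathcal E(L)$.

Since $F$ is convex,
$$
J(u)\leq\frac12\|u\|_H^2-\int_B\big[F(W^n)+f(W^n)(u-W^n)\big].
$$
The right side is convex in $u$, equals $J(W^n)$ at $W^n$, and is minimized among $u\geq0$ by $W^{n+1}$. Thus $J\leq\mathcal E(L)$ along the whole polygonal path through $W^0,W^1,\dots$

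Assume now that $L<L_p$, so that $W^n\to0$ uniformly. Since $J(W^n)\geq-\ep\int W^n$, we must have $\mathcal E(L)\geq0$. This proves $L_p\leq(1+1/d)L_\infty$, and it remains only to consider small $\ep$.

Suppose that $L=(1+K\sqrt\ep)L_\infty<L_p$, with $K\geq1$ and $K\sqrt\ep\leq1$. On the sphere $|x|=L_\infty$ we have $W^0\geq c\,\ep^{-3/4}>1$. So some $u$ on the path equals $1$ on this sphere. As $u$ is radially nonincreasing, $u\geq1$ in $B_{L_\infty}$ and $w=(u-1)_+$ vanishes outside that ball. Using $u\leq1+w$ and $\|w\|_H\leq\|u\|_H$, we find
$$
\mathcal E(L)\geq J(u)\geq\frac12\|w\|_H^2-\ep\int w-\ep|B_L|+\frac12|B_{L_\infty}|\geq\mathcal E(L_\infty)-\ep|B_L|.
$$
On the other hand, $\mathcal E(L_\infty)-\mathcal E(L)\geq cK^2\ep|B_L|$. This is a contradiction when $K$ is a large absolute constant.\qed

\appendix
\section{Elements of potential theory for $\Lambda$}\label{app}
We collect the known facts used above.

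\begin{enumerate}
\item[(A1)] For a constant $c_d>0$,
\begin{equation}\label{kernel}
\Lambda u(x)=c_d\,\mathrm{p.v.}\int\frac{u(x)-u(y)}{|x-y|^{d+1}}dy,\qquad\|u\|_H^2=\frac{c_d}2\iint\frac{|u(x)-u(y)|^2}{|x-y|^{d+1}}dx\,dy.
\end{equation}
Restricting to $y\notin B$ gives $\int_B|u|^2/\operatorname{dist}(x,\partial B)\leq C\|u\|_H^2$. The embedding $H\subset L^2$ is compact. The first eigenvalue is simple, and its eigenfunction is continuous and positive in $B$. The maximum principle holds: a bounded function that is continuous in a bounded open set $\Omega$, satisfies $\Lambda u\geq0$ there in distributions, is nonnegative outside $\Omega$ and has nonnegative lower limits on $\partial\Omega$, is nonnegative.

\item[(A2)] Let $q=\sqrt{(L^2-|x|^2)(L^2-|y|^2)}\big/(L|x-y|)$. The Green function of $B$ is $\pi^{-1}\operatorname{arsinh}q$ for $d=1$ and $\pi^{-2}|x-y|^{-1}\arctan q$ for $d=2$ \cite{BGR}. These formulas give
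$$
c\,\zeta_L(x)\zeta_L(y)\leq G(x,y)\leq C\zeta_L(x)|x-y|^{1/2-d},\qquad\text{and so}\qquad|Gg|\leq C\|g\|_{L^5}\,\zeta_L.
$$

\item[(A3)] We have $\|Gg\|_{C^{1/2}(\R^d)}\leq C\|g\|_{L^\infty}$, and $G$ maps $L^\infty\cap C^{1/2}_{\rm loc}$ continuously into $C^{1,1/2}_{\rm loc}(B)$ \cite{RS1}. Inside $B$, the Green function differs from the fundamental solution by a function smooth in $x$, so $G$ also maps $L^5$ continuously into $C^{1/2}_{\rm loc}(B)$.

\item[(A4)] The obstacle map $P$ preserves order and is Lipschitz from $L^2$ to $H$. It satisfies the Lewy--Stampacchia inequality $g\leq\Lambda Pg\leq g_+$ in $B$ (see \cite{GM}), and $\Lambda Pg=g$ in $\{Pg>0\}$. If $g$ is radially nonincreasing, so is $Pg$. Indeed, the minimizer is unique, and symmetric decreasing rearrangement neither increases $\|u\|_H$ \cite{AL} nor decreases $\int gu$.

\item[(A5)] If $f$ is Lipschitz, $F(w)=\int_0^wf$, and $W\in H\cap L^\infty$ solves $\Lambda W=f(W)$ in $B_L$, then the Pohozaev identity of Ros-Oton \& Serra \cite{RS2} reads
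$$
(1-d)\int_BWf(W)+2d\int_BF(W)=\frac{\pi L}4\int_{\partial B}\left(\frac{W}{\operatorname{dist}(\cdot,\partial B)^{1/2}}\right)^2\geq0.
$$

\item[(A6)] A symmetric sub-Markovian semigroup is bounded and analytic on $L^p$ for $1<p<\infty$. This is a theorem of Stein; see \cite[Theorem 1.4.2]{Da}.
\end{enumerate}

\end{document}
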